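\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maximal functions with rough kernels]{On the variation of maximal functions with rough kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we find the critical smoothness that a kernel $\vp$, comparable to the characteristic function of $[-1,1]$, needs for its maximal operator $M_\vp$ to be bounded on functions of bounded variation. If $\vp$ has $s$ derivatives in $L^q$ for some $s>\frac1{2q}$, we prove that
$$\Var(M_\vp f)\leq C_\vp \Var(f).$$
In the opposite direction, we construct an even kernel, continuous on $[-1,1]$ and with $s$ derivatives in $L^q$ for all $s<\frac1{2q}$, and a function $f\in W^{1,1}(\R)$ such that
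$$\Var(M_\vp f)=\infty.$$
This gives a negative answer to a question of Carneiro \cite{Ca}, and determines the exponent at which the answer changes for this class of kernels.
\end{abstract}

\maketitle

\section{Introduction}

The size of a maximal function depends very little on the kernel that defines it, since comparable kernels give comparable maximal functions. Its oscillation is a more delicate matter. In the Sobolev spaces $W^{1,p}$ with $p>1$ the fine structure of the kernel is still irrelevant, because the argument of Kinnunen \cite{Ki} only requires an $L^p$-bound. At the endpoint $p=1$, singled out by Haj\l asz and Onninen \cite{HO}, there is no such bound to use.

On the real line, the endpoint estimate for the {\it non-centered} Hardy--Littlewood operator is due to Tanaka \cite{Ta}, and its sharp form to Aldaz and P\'erez L\'azaro \cite{AP}. Bober, Carneiro, Hughes and Pierce \cite{BCHP} proved the discrete analogue, together with the bound $\Var(Mf)\leq C\|f\|_{\ell^1(\Z)}$ for the discrete {\it centered} operator. Kurka \cite{Ku} then proved that $\Var(Mf)\leq C\Var(f)$ for the centered operator $M$ on $\R$. Here
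$$\Var(f)=\sup_{x_0<\dots<x_n}\ \sum_{i=1}^n|f(x_i)-f(x_{i-1})|.$$
For a non-negative integrable function $\vp$ on $\R$, put $\vp_t(x)=t^{-1}\vp(x/t)$ and
$$M_\vp f(x)=\sup_{t>0}\,(\vp_t*|f|)(x).$$
In his survey of the subject, Carneiro \cite[Question 6]{Ca} asked whether Kurka's theorem is a general fact about averages.

\medskip
\noindent{\bf Question A}: Given $\vp\geq0$ with $\int\vp=1$, is there a constant $C_\vp$ such that
\begin{equation}\label{main}
\Var(M_\vp f)\leq C_\vp\Var(f)
\end{equation}
for every function $f:\R\to\R$ of bounded variation?
\medskip

Carneiro and Svaiter \cite{CS} proved \eqref{main} with $C_\vp=1$ for the Gauss and Poisson kernels, and further kernels attached to elliptic and parabolic equations were treated in \cite{CFS}. When $f$ is a characteristic function, the constant $1$ was obtained by Bilz and Weigt \cite{BW} for $M$, and recently by Carneiro and Weigt \cite{CW} for all even kernels that decrease away from the origin. In higher dimensions, the endpoint bound for centered disks was proved in \cite{OA}. Long \cite{Lo} extended it to $C^{1,\theta}$ convex bodies in every dimension $d\geq2$, and gave sufficient criteria for other kernels in those dimensions.

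\subsection{Rough kernels on the line}
We consider kernels that cannot be told apart from the Hardy--Littlewood kernel by their size. Let us call $\vp$ {\it admissible} if $\int\vp=1$ and
$$c_0\,\chi_{[-1,1]}\leq\vp\leq C_0\,\chi_{[-1,1]}$$
for some constants $0<c_0\leq C_0<\infty$. In this case $2c_0Mf\leq M_\vp f\leq 2C_0Mf$ everywhere. For $1\leq q<\infty$ and $s>0$, we write $\vp\in\Lambda^s_q$ if
$$\sup_{z\neq0}\,|z|^{-s}\,\|\vp(\cdot+z)-\vp\|_{L^q(\R)}<\infty.$$
For $s<1$ this class contains $W^{s,q}(\R)$, and its members that lie in $L^q$ belong to $W^{s',q}(\R)$ for all $s'<s$. Both theorems below may therefore be read in the Sobolev scale. Our first result says that half of the smoothness required by the Sobolev embedding is enough.

\begin{theorem}\label{thm1}
Let $1\leq q<\infty$ and $s>\frac1{2q}$, and let $\vp\in\Lambda_q^s$ be admissible. Then there is a constant $C_\vp$ such that
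$$\Var(M_\vp f)\leq C_\vp\Var(f)$$
for every function $f:\R\to\R$ of bounded variation.
\end{theorem}

No symmetry, monotonicity or continuity of $\vp$ is assumed. The theorem covers every admissible kernel of bounded variation, and so it contains Kurka's theorem, which is not used in the proof. It also covers admissible kernels that are H\"older continuous on $[-1,1]$ with any exponent. Another example is the normalization of $\chi_{[-1,1]}+\chi_A$, for any set $A\subset[-1,1]$ whose boundary has upper box dimension less than $\frac12$.

Our second result shows that the exponent $\frac1{2q}$ cannot be lowered, for any $q$.

\begin{theorem}\label{thm2}
There is an even admissible kernel $\vp$, continuous on $[-1,1]$ and belonging to $\Lambda^s_q$ for all $1\leq q<\infty$ and $0<s<\frac1{2q}$, with the following properties.
\begin{itemize}
\item[(i)] The ratio $\Var(M_\vp\chi_E)/\Var(\chi_E)$ is unbounded as $E$ ranges over finite unions of bounded intervals.
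\item[(ii)] There is $f\in W^{1,1}(\R)$ with $\Var(M_\vp f)=\infty$.
\end{itemize}
The kernel can be chosen as close as we wish to $\frac12\chi_{[-1,1]}$ in the uniform norm.
\end{theorem}

Thus the answer to Question A is negative even for characteristic functions and arbitrarily small perturbations of the Hardy--Littlewood kernel, in contrast with \cite{BW,CW}. The critical exponent itself is not decided by our arguments.

\medskip
\noindent{\bf Question B}: Does \eqref{main} hold for every admissible kernel in $\Lambda_q^{1/(2q)}$?
\medskip

We also do not address the second part of \cite[Question 6]{Ca}, which asks for the kernels with $C_\vp=1$.

The main idea for Theorem \ref{thm1} comes from the proof of \cite[Theorem 2]{BCHP}. There, an optimal average is compared with an average at a nearby center, with the radius adjusted so that one endpoint stays fixed, and then the contributions of the individual values $f(n)$ are added up. (A related adjustment of the radius is used in \cite{CW}.) A rough kernel has many singular points instead of two endpoints, and we adjust the radius so that one well-chosen point keeps its position relative to the kernel. What remains is a sum of contributions of {\it pairs} of points, and this is the source of the factor $\frac12$. To combine different scales we use a weak form of the contact property of local maxima from \cite{AP} and \cite[Lemma 3]{BCHP}. We also split $f$ into a monotone part and short bumps; decompositions of this kind appear, in higher dimensions, in \cite{OA} and \cite[Theorem 2.1]{Lo}.

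The example in Theorem \ref{thm2} is a many-scale version of the two-spike example of \cite[Section 3]{BCHP}. It uses the familiar fact that an arithmetic progression contains quadratically many homothetic copies of a given set of integers (see \cite{EE}).

\section{Proof of Theorem \ref{thm1}}

In this section implicit constants depend only on $\vp$, $s$ and $q$. We write $\Phi(u)=\int_{-\infty}^u\vp$, and $y_\pm=\max\{\pm y,0\}$ for $y\in\R$. Fix $\eps\in(0,\frac12]$ with $sq-\eps q\geq\frac12+\eps$, and put $\gamma=\eps/16$. The smoothness of the kernel enters only through the next lemma.

\begin{lemma}\label{bad}
For each $0<H\leq1$ there is a set $B$, which is a union of $L\lesssim H^{-1/2+\eps}$ closed intervals of length $H$, such that
$$|\Phi(u+\sigma)+\Phi(u-\sigma)-2\Phi(u)|\leq H^{1+\eps}\qquad\text{if } u\notin B \text{ and } |\sigma|\leq H.$$
\end{lemma}

\begin{proof}
Tile $\R$ by closed intervals $I$ of length $H$, and let $c_I$ be the mean of $\vp$ on the concentric triple $3I$. If $u\in I$ and $|\sigma|\leq H$, the second difference above is at most $\int_{3I}|\vp-c_I|$ in absolute value. Let $B$ be the union of the intervals for which this integral exceeds $H^{1+\eps}$. By H\"older's inequality each of them satisfies $\int_{3I}|\vp-c_I|^q\gtrsim H^{1+\eps q}$. On the other hand, by Jensen's inequality,
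$$\sum_I\int_{3I}|\vp-c_I|^q\lesssim\frac1H\int_{|z|\leq3H}\|\vp(\cdot+z)-\vp\|_q^q\,dz\lesssim H^{sq}.$$
Hence $L\lesssim H^{sq-1-\eps q}\leq H^{-1/2+\eps}$.
\end{proof}

Let $r$ be a Lipschitz function on an interval $I=[a,3]\subset[-3,3]$. We write $[r]_I\leq E$ if, for every $0<\delta\leq1$, there is a splitting $r=p+\rho$ into Lipschitz functions with
\begin{equation}\label{split}
\|p'\|_{L^1(I)}\leq E\delta^{-\gamma},\qquad\|\rho\|_{L^1(I)}\leq E\delta^{1-\gamma}.
\end{equation}
Whenever $1\leq t\leq2$ and $[x-t,x+t]\subset I$, we have
\begin{equation}\label{rep}
\vp_t*p(x)=p(a)+\int_I\Phi\Big(\frac{x-y}t\Big)\,p'(y)\,dy,\qquad|\vp_t*\rho(x)|\leq C_0\|\rho\|_{L^1(I)}.
\end{equation}
Let $(x,t)$ and $(x',t')$ be two such pairs, with $|x-x'|,|t-t'|\leq h\leq1$. Since $\Phi$ is Lipschitz, the choice $\delta=h$ gives
\begin{equation}\label{holder}
|\vp_t*r(x)-\vp_{t'}*r(x')|\leq C_1E\,h^{1-\gamma},
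\end{equation}
where $C_1$ depends only on $C_0$.

The following lemma is the heart of the proof. It shows that a maximal function over one scale has more than one derivative in $L^1$.

\begin{lemma}\label{second}
There is a power of two $h_0\leq\frac18$ with the following property. Let $-3\leq a\leq-\frac12$ and let $\psi$ be Lipschitz with $[\psi]_{[a,3]}\leq1$. On the interval $X=[\max\{-1,a+1\},1]$ define
$$V(x)=\max\big\{\vp_t*\psi(x):1\leq t\leq\min\{2,x-a\}\big\}.$$
Then, for $0<h\leq h_0$, we have $|V(x+h)-V(x)|\lesssim h^{1-\gamma}$ whenever $x,x+h\in X$, and
\begin{equation}\label{secondbound}
\int_{\{x\,:\,x\pm h\in X\}}|V(x+h)+V(x-h)-2V(x)|\,dx\lesssim h^{1+2\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{holder}, since $\min\{2,x-a\}$ is $1$-Lipschitz in $x$. Let $\Delta(x)$ denote the second difference in \eqref{secondbound}. Its integral telescopes to two boundary terms, each of size $O(h^{2-\gamma})$. It is therefore enough to prove that $\int\Delta_-\lesssim h^{1+2\gamma}$.

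Put $\eta=h^{4\gamma}$ and $H=6h/\eta$, and choose $h_0$ so that $H\leq\frac18$ for $h\leq h_0$. Let $B$ and $L$ be given by Lemma \ref{bad}. Since $h^\eps=\eta^4$ and $h\leq\eta^8$, we have
\begin{equation}\label{numer}
H\lesssim\eta,\qquad H^{1+\eps}\eta^{-1}\lesssim h\eta,\qquad LH\eta^{-1}\lesssim\eta.
\end{equation}
Split $\psi=p+\rho$ as in \eqref{split} with $\delta=h^2$. Let $\mu$ be the measure $|p'(y)|\,dy$ on $[a,3]$, so that its total mass is $\|\mu\|\leq h^{-2\gamma}$.

Fix $x$, and let $t$ be an optimal radius at $x$. We will choose a slope $\theta$ with $|\theta|\leq2/\eta$ such that the radii $t\pm\theta h$ are allowed at the points $x\pm h$. Then
$$\Delta(x)\geq\vp_{t+\theta h}*\psi(x+h)+\vp_{t-\theta h}*\psi(x-h)-2\,\vp_t*\psi(x).$$
Let us evaluate the contribution of a single point $y\in[a,3]$ to the right-hand side, by means of \eqref{rep}. Put
$$u=\frac{x-y}t,\qquad\sigma=\frac{h(1-\theta u)}t,$$
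and note that $|u|\leq4$. Our choices of $\theta$ will always give $|\sigma|\leq H$, so that
$$\frac{x\pm h-y}{t\pm\theta h}=u\pm\frac{h(1-\theta u)}{t\pm\theta h}=u\pm\sigma+O(H^2).$$
By Lemma \ref{bad} and the Lipschitz continuity of $\Phi$, the contribution of $y$ is $O(H^{1+\eps}+|\sigma|\chi_B(u))$. Thus
\begin{equation}\label{DS}
\Delta(x)_-\lesssim h^{2-2\gamma}+h\eta\|\mu\|+S,\qquad\text{where}\quad S=\int|\sigma|\,\chi_B(u)\,d\mu(y).
\end{equation}
In each of the first three cases below we bound $S$ by a function of $x$ alone whose integral over $X$ is $O(h\eta\|\mu\|)$.

\medskip
\noindent{\it Case 1. $1+2H\leq t\leq2-2H$ and $t\leq x-a-2H$.} Every slope with $|\theta|\leq2/\eta$ is allowed. Let
$$G=\{y\in[a,3]:|x-y|\geq\eta,\ (x-y)/t\in B\}.$$
If $\mu(G)=0$ we take $\theta=0$, and then $S\leq h\mu([x-\eta,x+\eta])$. Otherwise, choose $z\in G$ for which the quantity
$$m=\mu\{y\in G:|y-z|>\eta^2\}$$
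is at most its $\mu$-average over $z\in G$, and take $\theta=t/(x-z)$. This is the slope that keeps $(x-z)/t$ fixed, and it gives
$$\sigma=\frac{h(y-z)}{t(x-z)}.$$
We see that $|\sigma|\leq H$ always, that $|\sigma|\leq h\eta$ if $|y-z|\leq\eta^2$, and that $|\sigma|\leq2h$ if $|x-y|<\eta$. Hence
$$S\leq2h\mu([x-\eta,x+\eta])+h\eta\|\mu\|+Hm,$$
and the first two terms have the required integral. By the choice of $z$,
$$m^2\leq m\,\mu(G)\leq W(x),$$
where $W(x)$ is the $(\mu\times\mu)$-measure of the set of pairs $(y,z)$ with $|y-z|>\eta^2$ for which $(x-y)/\tau$ and $(x-z)/\tau$ both lie in $B$ for some $\tau\in[1,2]$.

Fix such a pair $(y,z)$, and fix two of the intervals of $B$. Suppose that $(x,\tau)$ and $(x',\tau')$ both place $y$ in the first interval and $z$ in the second. Subtracting, we get $|y-z|\,|1/\tau-1/\tau'|\leq2H$. Therefore $|\tau-\tau'|\lesssim H\eta^{-2}$, and then also $|x-x'|\lesssim H\eta^{-2}$. Adding over the $L^2$ pairs of intervals and integrating in $(y,z)$, we obtain
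$$\int_XW(x)\,dx\lesssim L^2H\eta^{-2}\|\mu\|^2\lesssim H^{2\eps}\eta^{-2}\|\mu\|^2.$$
By the Cauchy--Schwarz inequality and \eqref{numer}, $\int_XH\,W^{1/2}\lesssim h\eta\|\mu\|$.

\medskip
\noindent{\it Case 2. $t$ is within $2H$ of $1$ or $2$, and $t\leq x-a-2H$.} We take $\theta=0$, so that $|\sigma|\leq h$. If $u\in B$, then $x-y$ is within $8H$ of $B$ or of the dilate $\{2b:b\in B\}$. For fixed $y$, this restricts $x$ to a set of measure $O(LH)$. The resulting bound for $S$ has integral $O(hLH\|\mu\|)$, which is acceptable by \eqref{numer}.

\medskip
\noindent{\it Case 3. $1+2H\leq t\leq2-2H$ and $t>x-a-2H$.} We take $\theta=1$, which keeps the endpoint $x-t$ fixed. Then $|\sigma|\leq5h$, and $u$ is within $8H$ of
$$U_y(x)=\frac{x-y}{x-a}=1-\frac{y-a}{x-a}.$$
If $y-a\leq\eta$, it follows that $|\sigma|\lesssim h\eta$. If $y-a>\eta$, then $U_y'\geq\eta/16$ on $X$, so the set of $x\in X$ with $\dist(U_y(x),B)\leq8H$ has measure $O(LH\eta^{-1})$. We conclude again by \eqref{numer}.

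\medskip
\noindent{\it Case 4. $t$ is within $2H$ of $1$ or $2$, and $t>x-a-2H$.} Here $x$ is within $4H$ of $a+1$ or $a+2$. Instead of \eqref{DS} we use $|\Delta(x)|\lesssim h^{1-\gamma}$, and these points contribute $O(Hh^{1-\gamma})$ to the integral.

\medskip
Altogether, $\int\Delta_-\lesssim h^{2-2\gamma}+h\eta\,h^{-2\gamma}+h^{2-5\gamma}\lesssim h^{1+2\gamma}$.
\end{proof}

We next allow the addition of an arbitrarily large monotone function. This is the only place where the lower bound $\vp\geq c_0$ is needed.

\begin{lemma}\label{local}
Let $f=g+r$ on $[-3,3]$, where $g$ and $r$ are Lipschitz and $[r]_{[-3,3]}\leq E$. Put $v(x)=\max_{1\leq t\leq2}\vp_t*f(x)$ for $|x|\leq1$. If $g$ is non-decreasing, then
$$\int_{-1/2}^{1/2}(v')_-\lesssim E.$$
If $g$ is non-increasing, the same bound holds for $(v')_+$.
\end{lemma}

\begin{proof}
The second statement follows from the first by reflecting $f$ and $\vp$. For the first, we may assume that $E=1$ and $g(0)=0$. The function
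$$\ell(a)=\sup_{0<\delta\leq1/4}\delta^\gamma\,|g(a+\delta)|,\qquad-3\leq a\leq-\tfrac12,$$
is continuous and non-increasing. Put $h_K=(8C_1/(c_0K))^{1/\gamma}$, and fix a power of two $K_0\geq1$ with $h_{K_0}\leq h_0$.

Let $K\geq K_0$ be a power of two such that $\ell\leq K$ somewhere. Let $a_K$ be the least point with $\ell(a_K)\leq K$, and put
$$g_K=\min\{g,K\},\qquad\psi_K=g_K+r\qquad\text{on }[a_K,3].$$
For $\delta\leq\frac14$, the function $\max\{g_K,g(a_K+\delta)\}$ has variation at most $K+K\delta^{-\gamma}$. Its $L^1$-distance to $g_K$ is at most $\int_0^\delta Ky^{-\gamma}\,dy$. It follows that $[\psi_K]_{[a_K,3]}\lesssim K$. Let $V_K$ be the function given by Lemma \ref{second} for $a=a_K$ and $\psi=\psi_K$, and let $X_K$ be its domain. Note that $V_K$ is Lipschitz and that $V_K\leq v$ on $X_K$.

Write $D_hV(x)=(V(x+h)-V(x))/h$. For $x\in X_K\cap[-\frac12,\frac12]$ define
$$R_K(x)=\sum_h|D_hV_K(x)-D_{h/2}V_K(x)|.$$
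The sum is over the powers of two $h\leq h_K$ if $K>K_0$, and over the powers of two $h\leq h_0$ if $K=K_0$. Each term is a second difference divided by $h$, so Lemma \ref{second} gives
\begin{equation}\label{RK}
\int R_{K_0}\lesssim1,\qquad\int R_K\lesssim Kh_K^{2\gamma}\lesssim K^{-1}\quad(K>K_0).
\end{equation}

Now let $|x|\leq\frac12$ and let $t$ be an optimal radius for $v(x)$. Let $K\geq K_0$ be the least power of two such that $\ell(x-t)\leq K$ and $g(x+t)\leq K$. Then $x-t\geq a_K$, and $g_K=g$ on $[x-t,x+t]$, so $V_K(x)=v(x)$. Since $V_K\leq v$, we have $v'(x)=V_K'(x)$, provided that $x$ avoids a fixed null set.

\medskip
\noindent{\it Case 1. $K=K_0$.} Here $|v'(x)|\leq|D_{h_0}V_{K_0}(x)|+R_{K_0}(x)\lesssim1+R_{K_0}(x)$.

\medskip
\noindent{\it Case 2. $K>K_0$.} Either $g(x+t)>K/2$ or $\ell(x-t)>K/2$. In both situations there is $0<\delta\leq\frac14$ with
$$g_K(x+t)-g_K(x-t+\delta)\geq\tfrac14K\delta^{-\gamma};$$
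in the first one we take $\delta=\frac14$. For $0\leq h\leq\delta$, the interval $[x+h-t,x+h+t]$ contains $[x-t+\delta,x+t]$. Since $\vp_t\geq c_0/2$ on $[-t,t]$, the derivative of $\vp_t*g_K$ is at least $\frac18c_0K\delta^{-\gamma}$ on $[x,x+\delta]$. The radius $t$ is allowed at $x+h$, so \eqref{holder} gives
$$D_hV_K(x)\geq\tfrac18c_0K\delta^{-\gamma}-C_1h^{-\gamma}\qquad(0<h\leq\delta).$$
Take for $h$ the power of two in $[\delta h_K,2\delta h_K)$. Then $h\leq\min\{\delta,h_K\}$, and the right-hand side is non-negative. Hence $(v'(x))_-\leq R_K(x)$.

\medskip
We have shown that $(v')_-\lesssim1+\sum_KR_K$ almost everywhere on $[-\frac12,\frac12]$, where each $R_K$ is extended by zero. The lemma follows from \eqref{RK}.
\end{proof}

To apply this at all scales we use the two standard dyadic systems
$$\mathcal D^\alpha=\big\{2^m\big([0,1]+j+(-1)^m\alpha\big):m,j\in\Z\big\},\qquad\alpha\in\{0,\tfrac13\}.$$
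In each of them, every interval is the union of two intervals of the next smaller length. The endpoints of the intervals of length $2^m$ in the two systems together are at least $2^m/3$ apart. Consequently, any interval shorter than $2^m/3$ lies in an interval of length $2^m$ from one of the systems.

\begin{lemma}\label{bumps}
Let $f$ be Lipschitz and of bounded variation. Let $\mathcal D$ consist of the intervals of length at least $2^{m_0}$ in one of the two systems. There are Lipschitz functions $b_Q$, $Q\in\mathcal D$, vanishing outside the interior of $Q$, such that
$$\sum_{Q\in\mathcal D}\Var(b_Q)\leq3\Var(f),$$
and such that $f-\sum_{Q'\subseteq Q}b_{Q'}$ is monotone on $Q$ for every $Q\in\mathcal D$.
\end{lemma}

\begin{proof}
If $|Q|=2^{m_0}$, let $b_Q$ be the difference on $Q$ between $f$ and its affine interpolant. These functions contribute at most $2\Var(f)$ to the sum.

Let $Q$ be a longer interval with halves $Q_1$ and $Q_2$, and write $d(Q)$ for the increment of $f$ over $Q$. By induction, $F=f-\sum_{Q'\subsetneq Q}b_{Q'}$ is monotone on each half and agrees with $f$ at their endpoints. Truncate $F$ to the range between its values at the two endpoints of $Q$. The result is monotone, and we let $b_Q$ be the part that was removed. Then
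$$\Var(b_Q)=|d(Q_1)|+|d(Q_2)|-|d(Q)|.$$
The sum of these quantities telescopes over the lengths, and it is at most $\Var(f)$.
\end{proof}

We can now prove Theorem \ref{thm1}. Replacing $f$ by $|f|$, we assume that $f\geq0$. We may also assume that $f$ is Lipschitz. Indeed, let $e_i$ be the infimum of $f$ on $[\frac in,\frac{i+1}n)$, and let $f_n$ be the piecewise affine function with $f_n(\frac in)=\min\{e_{i-1},e_i\}$. Then $0\leq f_n\leq f$ and $f_n\to f$ almost everywhere, which gives
\begin{equation}\label{approx}
M_\vp f_n\to M_\vp f\ \text{ everywhere},\qquad\text{while}\quad\Var(f_n)\leq2\Var(f).
\end{equation}
Since the variation is lower semicontinuous under pointwise convergence, it suffices to treat $f_n$. Put
$$v_k=\max_{2^k\leq t\leq2^{k+1}}\vp_t*f,\qquad Z=\max\{f,v_{-N},\dots,v_N\}.$$
These functions are Lipschitz, and $Z$ increases to $M_\vp f$ as $N\to\infty$. We must bound $\Var(Z)$ independently of $N$.

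The values of $Z$ lie between $\inf f$ and $\sup f$, and each set $\{Z>\lambda\}$ has at most two unbounded components. Hence
$$\Var(Z)\leq2\Var(f)+2\int_\R n(\lambda)\,d\lambda,$$
where $n(\lambda)$ is the number of bounded components $U$ of $\{Z>\lambda\}$. If $U$ meets $\{f>\lambda\}$, it contains a bounded component of that set, whose left endpoint solves $f=\lambda$. By Banach's indicatrix formula, such components contribute at most $\Var(f)$ to the integral.

Suppose instead that $f\leq\lambda$ on $U$. Then $U$ contains a component $U'$ of $\{v_k>\lambda\}$ for some $|k|\leq N$. We must have $|U'|\leq2^{k+2}$, since otherwise all the averages defining $v_k$ at the midpoint of $U'$ would be taken inside $U$, and would be at most $\lambda$. The closure of $U'$ therefore lies in one of the intervals
$$I_{k,j}=[j2^k,(j+5)2^k].$$
For almost every $\lambda$, the function $v_k$ has a non-zero derivative at each point of $\{v_k=\lambda\}$. This derivative is positive at the left endpoint of $U'$ and negative at the right one. By the area formula,
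\begin{equation}\label{onescale}
\Var(Z)\leq4\Var(f)+2\sum_{|k|\leq N}\sum_{j\in\Z}\min\bigg\{\int_{I_{k,j}}(v_k')_+\,,\ \int_{I_{k,j}}(v_k')_-\bigg\}.
\end{equation}

Apply Lemma \ref{bumps} to both systems, with $m_0=-N$. Given $(k,j)$, choose a dyadic interval $Q$ of length $2^{k+6}$ containing $[(j-3)2^k,(j+8)2^k]$. Each $Q$ is chosen at most $64$ times. On $Q$ we have $f=g+r$, where $g$ is monotone and $r=\sum_{Q'\subseteq Q}b_{Q'}$. Put
$$E_Q=\sum_{Q'\subseteq Q}(2^{-k}|Q'|)^\gamma\,\Var(b_{Q'}).$$
Rescale so that $2^k=1$. Given $\delta$, let $p$ be the sum of the $b_{Q'}$ with $|Q'|>\delta$, and let $\rho$ be the sum of the others. Since $\|b_{Q'}\|_1\leq|Q'|\Var(b_{Q'})$, the bounds \eqref{split} hold with $E=E_Q$. Applying Lemma \ref{local} to the five unit intervals that make up $I_{k,j}$, we find that the minimum in \eqref{onescale} is $O(E_Q)$. Finally, adding up the contributions of each $b_{Q'}$,
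$$\sum_QE_Q\lesssim\sum_{Q'}\Var(b_{Q'})\sum_{i\geq0}2^{-i\gamma}\lesssim\Var(f).$$
Theorem \ref{thm1} follows.

\section{Proof of Theorem \ref{thm2}}

We drop the normalization $\int\vp=1$ in this section, since it can be restored at the end by division. Put $\omega(z)=z^{1/2}(2+\log(1/z))$ for $0<z\leq1$. Consider the even functions that vanish outside $[-1,1]$ and are Lipschitz on $[-1,1]$, and let $\mathcal X$ be their completion in the norm
$$\|\vp\|_{\mathcal X}=\|\vp\|_\infty+\sup_{0<z\leq1}\frac{\|\vp(\cdot+z)-\vp\|_1}{\omega(z)}.$$
The elements of $\mathcal X$ are continuous on $[-1,1]$. They belong to $\Lambda^s_q$ whenever $sq<\frac12$, because
$$\|\vp(\cdot+z)-\vp\|_q^q\leq(2\|\vp\|_\infty)^{q-1}\,\|\vp(\cdot+z)-\vp\|_1.$$
If $\psi\in\mathcal X$ satisfies $2\|\psi\|_1\leq m_0$ and $\Var(\psi)\leq m_1$, then $\|\psi(\cdot+z)-\psi\|_1\leq\min\{m_0,m_1z\}$. Both $\omega(z)$ and $z/\omega(z)$ are increasing, so for $m_0\leq m_1$ we get
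\begin{equation}\label{norm}
\|\psi\|_{\mathcal X}\leq\|\psi\|_\infty+\frac{(m_0m_1)^{1/2}}{2+\log(m_1/m_0)}.
\end{equation}

Let $\mathcal U\subset\mathcal X$ be the open set of kernels that are strictly positive on $[-1,1]$. For $\vp\in\mathcal U$, let $\mathcal C(\vp)$ be the supremum of the ratios in part (i) of the theorem. Since $|M_\vp\chi_E-M_\psi\chi_E|\leq\|\vp-\psi\|_1$, the sets $\{\vp\in\mathcal U:\mathcal C(\vp)\leq n\}$ are closed in $\mathcal U$. Lemma \ref{perturb} below shows that they have empty interior. By Baire's theorem, the kernels with $\mathcal C(\vp)=\infty$ are then dense in $\mathcal U$. This gives (i) and the last assertion of the theorem.

Part (ii) follows from (i). By \eqref{approx}, after a multiplication and a dilation, there are compactly supported Lipschitz functions $f_n\geq0$ with
$$\|f_n\|_1+\Var(f_n)\leq2^{-n},\qquad\Var(M_\vp f_n)>n.$$
Choose a finite set $S_n$ along which the variation of $M_\vp f_n$ exceeds $n$. Translate the pairs $(f_n,S_n)$ so far apart that, for each $n$, the distance $d_n$ from $S_n$ to the supports of all the other $f_k$ is at least $2\|\vp\|_\infty\#S_n$. Then $f=\sum_{n\geq1}f_n$ belongs to $W^{1,1}(\R)$, and
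$$0\leq M_\vp f-M_\vp f_n\leq\|\vp\|_\infty/d_n\qquad\text{on }S_n.$$
Hence $\Var(M_\vp f)\geq n-1$ for every $n$.

\begin{lemma}\label{perturb}
The function $\mathcal C$ is unbounded on every non-empty open subset of $\mathcal U$.
\end{lemma}

\begin{proof}
The open set contains a kernel $\vp_1$ that is Lipschitz on $[-1,1]$. Let $\Gamma$ be slightly smaller than $\max|u|\vp_1(u)$, and put $\vp_0(u)=\min\{\vp_1(u),\Gamma/|u|\}$. As $\Gamma$ increases to the maximum, $\vp_1-\vp_0$ tends to zero uniformly and its variation stays bounded. By \eqref{norm}, we may assume that $\vp_0$ lies in the open set. We have
$$|u|\vp_0(u)\leq\Gamma\ \text{ for all }u,\qquad u\vp_0(u)=\Gamma\ \text{ on an interval }[\alpha,\beta]\subset(0,1),$$
where $\alpha<\beta$. Fix an integer $R\geq10$ with $\alpha/(R-4)<\beta/(R+2)$. Implicit constants, and the constants $c_2$, $c_3$, $C_2$ below, depend only on $\alpha$, $\beta$ and $R$.

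\medskip
\noindent{\it Step 1. The kernel and the set.} We choose a small number $\kappa>0$ and then, in this order, large integers $N$, $A$ and $L$. Each is taken large in terms of everything chosen before it. Put
$$D_0=1,\qquad D_{j+1}=AD_j^2,\qquad w=\frac1{4C_2L^2},$$
where $C_2\geq1$ is the constant found in Step 4. For $1\leq j\leq N$ let
$$P_j=(LD_j)^{-1}\Z\cap[\alpha,\beta],\qquad\xi_j(u)=\min\Big\{1,\Big(2-\frac{D_j}w\dist(u,P_j)\Big)_+\Big\}.$$
Thus $\xi_j=1$ within distance $w/D_j$ of $P_j$, and $\xi_j=0$ beyond distance $2w/D_j$. The function $\xi=\max_j\xi_j$ is supported in $[\alpha/2,1]$. Define
$$\vp(u)=\vp_0(u)+\kappa\,\frac{\xi(|u|)}{|u|}.$$
The perturbation has uniform norm at most $2\kappa/\alpha$. Up to factors independent of $L$, its variation is at most $L$ and its $L^1$-norm is at most $1/L$. By \eqref{norm}, $\vp$ lies in the given open set if $\kappa$ is small and $L$ is large. The test set is
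$$E=\bigcup_{y\in Y}[y-w,y+w],\qquad Y=\Big\{\sum_{i=0}^N\epsilon_iD_i:\epsilon_i\in\{0,1,2\}\Big\},$$
and $\Var(\chi_E)=2\cdot3^{N+1}$.

For $1\leq j\leq N$, a {\it cluster} of level $j$ is a subset of $Y$ obtained by fixing the digits $\epsilon_i$ with $i>j$. There are $3^{N-j}$ of them. Each has $3^{j+1}$ points and lies in $[y_0,y_0+3D_j]$, where $y_0$ is its least point. All other points of $Y$ are at distance at least $D_{j+1}/2$ from $y_0$. To the cluster we attach the interval
$$J=[y_0+RD_j,\ y_0+(R+1)D_j].$$
On $J$ we have $(R-3)D_j\leq\dist(x,Y)\leq(R+1)D_j$. Hence the intervals $J$, over all clusters of all levels, are disjoint. We will prove that the variation of $M_\vp\chi_E$ on $J$ is at least $c_3\kappa\,3^{j+1}$. Summing over the clusters then gives $\mathcal C(\vp)\geq c_3\kappa N/2$, which proves the lemma.

\medskip
\noindent{\it Step 2. The averages near a cluster.} Fix a cluster of level $j$, and let $E'$ be the corresponding part of $E$. For $x\in J$ and $z\in E'$ we have $(R-4)D_j\leq x-z\leq(R+2)D_j$. The function
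$$\Pi(x)=\int_{E'}\frac{dz}{x-z}$$
is decreasing on $J$ and comparable to $w\,3^{j+1}/D_j$. If $t\geq D_{j+1}/4$, then for large $A$
$$\vp_t*\chi_E(x)\leq\|\vp\|_\infty|E|/t\leq\Gamma\,\Pi(x).$$
If $t<D_{j+1}/4$, the interval $[x-t,x+t]$ does not meet $E\setminus E'$, and
\begin{equation}\label{avg}
\vp_t*\chi_E(x)\leq\int_{E'}\Big(\Gamma+\kappa\,\xi\Big(\frac{x-z}t\Big)\Big)\frac{dz}{x-z}.
\end{equation}
The term containing $\xi$ vanishes unless
\begin{equation}\label{trange}
(R-4)D_j\leq t\leq2(R+2)D_j/\alpha.
\end{equation}

\medskip
\noindent{\it Step 3. Points where the maximal function is large.} Let $\mathcal F$ be the set of reduced fractions $x=n/m$ in $J$, other than its right endpoint, with
$$\frac{\alpha L}{R-4}\leq m\leq\frac{\beta L}{R+2}.$$
The sum of Euler's function over $m\leq T$ is asymptotic to $3T^2/\pi^2$ (see \cite[Theorem 330]{HW}). Hence $\#\mathcal F\geq c_2D_jL^2$ for large $L$, with $c_2>0$.

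For $x=n/m\in\mathcal F$ take $t=LD_j/m$, and note that $t\geq D_j$. Then $(x-z)/t\in[\alpha,\beta]$ for all $z\in E'$. For every point $y$ of the cluster,
$$\frac{x-y}t=\frac{n-my}{LD_j}\in P_j.$$
Since $w/t\leq w/D_j$, we have $\xi((x-z)/t)=1$ on all of $E'$. Therefore
\begin{equation}\label{high}
M_\vp\chi_E(x)\geq(\Gamma+\kappa)\,\Pi(x)\qquad(x\in\mathcal F).
\end{equation}

\medskip
\noindent{\it Step 4. Points where the maximal function is small.} Call $x\in J$ {\it exceptional} if one of the following holds:
\begin{itemize}
\item[(a)] $x$ is within $C_2w$ of a fraction with denominator at most $L$;
\item[(b)] $x$ is within $C_2wD_j$ of a fraction with denominator at most $LD_{j-1}/D_j$.
\end{itemize}
We claim that, for a suitable $C_2$,
\begin{equation}\label{low}
M_\vp\chi_E(x)\leq\big(\Gamma+\tfrac{53}{54}\kappa\big)\,\Pi(x)\qquad\text{if $x\in J$ is not exceptional}.
\end{equation}
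By Step 2 we only need to consider the radii \eqref{trange}. Fix such a radius $t$. Say that a point $y$ of the cluster is {\it hit} if $\xi_i((x-z)/t)\neq0$ for some $i\leq j$ and some $z\in[y-w,y+w]$. In this case
\begin{equation}\label{comb}
\dist\Big(\frac{x-y}t,\ Q^{-1}\Z\Big)\leq H
\end{equation}
holds with $(Q,H)=(LD_j,3w/D_j)$ if $i=j$, and with $(Q,H)=(LD_{j-1},3w)$ if $i<j$. Here we used that $D_i$ divides $D_{j-1}$ for $i<j$.

Partition the cluster into grids of nine points by letting the digits $\epsilon_0$ and $\epsilon_j$ vary. Suppose that all points of some grid are hit. Each of its three rows (with $\epsilon_j$ fixed) has two points that satisfy \eqref{comb} with the same pair $(Q,H)$, and two of the rows must use the same pair. We thus find integers $y,y',y''$ satisfying \eqref{comb} with one pair $(Q,H)$, and such that
$$|y-y'|\in\{1,2\},\qquad D_j/2\leq|y-y''|\leq3D_j.$$
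Put $\zeta=Q/t$ and $\tau=QH$. Note that $\zeta\to\infty$ and $\tau\to0$ as $L\to\infty$. The numbers $\zeta(x-y)$, $\zeta(x-y')$ and $\zeta(x-y'')$ are within $\tau$ of integers. Comparing the first two, we see that $|2\zeta-m|\leq4\tau$ for some integer $m$. Comparing the first and the third, we see that $(2\zeta-m)(y-y'')$ is within $4\tau$ of an integer. This product has size at most $12\tau D_j$, so that integer is zero when $L$ is large. Hence $|2\zeta-m|\leq8\tau/D_j$.

It follows that $m(x-y)$, and so also $mx$, is within $(8R+10)\tau$ of an integer. Moreover $\zeta\leq m\leq3\zeta\leq Q/D_j$. Thus $x$ is within $(8R+10)Ht$ of a fraction with denominator at most $Q/D_j$. In view of \eqref{trange}, $x$ is exceptional if we take
$$C_2=6(8R+10)(R+2)/\alpha.$$

If $x$ is not exceptional, then at least one ninth of the points $y$ of the cluster are not hit. For these points only the functions $\xi_i$ with $i>j$ matter. When $L$ is large, the image of $[y-w,y+w]$ under $z\mapsto(x-z)/t$ meets at most one bump of each $\xi_i$. Hence, for large $A$,
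$$\int_{y-w}^{y+w}\xi\Big(\frac{x-z}t\Big)\,dz\leq\sum_{i>j}\frac{4tw}{D_i}\leq w.$$
So $1-\xi((x-z)/t)$ has mean at least $\frac1{18}$ over $E'$. The weight $1/(x-z)$ varies by a factor of less than $3$ on $E'$, and \eqref{low} follows from \eqref{avg}.

\medskip
\noindent{\it Step 5. Counting the oscillations.} For $x\in\mathcal F$ put $x'=x+\frac1{2L^2}$. Distinct fractions with denominators at most $L$ are at least $L^{-2}$ apart. Therefore the intervals $[x,x']$ are disjoint and contained in $J$. Also, no $x'$ satisfies (a), since $C_2w=\frac1{4L^2}$.

The number of fractions in (b) that lie within distance $1$ of $J$ is $O(L^2D_{j-1}^2/D_j)$. Each of them accounts for $O(1+C_2wD_jL^2)=O(D_j)$ of the points $x'$. The number of exceptional points $x'$ is thus
$$O(L^2D_{j-1}^2)=O(L^2D_j/A),$$
which is at most $\frac12\#\mathcal F$ for large $A$. For each of the remaining pairs, \eqref{high}, \eqref{low} and the monotonicity of $\Pi$ give
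$$M_\vp\chi_E(x)-M_\vp\chi_E(x')\geq\frac\kappa{54}\,\Pi(x)\gtrsim\frac{\kappa\,w\,3^{j+1}}{D_j}.$$
There are at least $\frac12c_2D_jL^2$ such pairs, and $wL^2=1/(4C_2)$. The variation of $M_\vp\chi_E$ on $J$ is therefore at least $c_3\kappa\,3^{j+1}$ for some $c_3>0$, as required in Step 1. This proves the lemma, and with it Theorem \ref{thm2}.
\end{proof}

\end{document}
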